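\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\title{\sffamily\bfseries\Large Commutants of Operators with\\
Finite-Rank Self-Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbf{C}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newenvironment{statement}[1]
{\par\bigskip\noindent\textbf{#1:}\slshape}{\par\bigskip}

\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. We prove that every irreducible operator with rank-one
self-commutator has a commutative and semisimple commutant. More generally, the
commutant of every pure operator with finite-rank self-commutator satisfies a
polynomial identity. We determine exactly which identities are forced by the
numbers of positive and negative eigenvalues of the self-commutator.
\end{quote}

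Let $T$ be a bounded operator on a separable complex Hilbert space $H$. The
commutant $\{T\}'$ is the algebra of bounded operators that commute with~$T$,
and the self-commutator of $T$ is\footnote{\textit{Mathematics Subject
Classification}: 47B20, 47B47, 16R10}
\[
D=T^*T-TT^*.
\]
Write $D=D_+-D_-$, where $D_+$ and $D_-$ are the positive and negative parts
of~$D$, and put $p=\rank D_+$ and $q=\rank D_-$. The operator $T$ is hyponormal
if $q=0$. Let $H_0$ be the smallest reducing subspace of $T$ that contains the
range of $D$. The restriction of $T$ to $H_0^\perp$ is normal. Let $m$ be its
multiplicity, meaning the least number of vectors (possibly $0$ or $\infty$)
that generate $H_0^\perp$ as a reducing subspace. We call $T$ pure if $m=0$. In
particular, every irreducible operator that is not normal is pure.

This note concerns the following question: If $D$ has finite rank, how far from
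commutative can $\{T\}'$ be? The natural way to measure this is by polynomial
identities. A complex polynomial in noncommuting variables is an identity for an
algebra if it vanishes whenever elements of the algebra are substituted for the
variables. For example, the Amitsur--Levitzki theorem \cite{AL} says that
\[
s_{2r}=\sum_{\sigma}\operatorname{sgn}(\sigma)\,
x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(2r)},
\]
where $\sigma$ runs over the permutations of $\{1,\dots,2r\}$, is an identity
for the algebra $M_r$ of $r\times r$ complex matrices. An algebra satisfies
$s_2$ exactly when it is commutative. We let $M_0$ be the zero algebra, for
which every polynomial, including the constant $1$, is an identity.

When $D=0$, the spectral theorem settles the question: $\{T\}'$ has the same
identities as $M_m$ if $m$ is finite. The following nonnormal cases are known:

\begin{itemize}
\item
If $H$ is finite dimensional and every eigenspace of $T$ has dimension at most
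$r$, then $\{T\}'$ satisfies the identities of $M_r$ (Szigeti and van Wyk
\cite{SW}).

\item
If $T$ is the unilateral shift $S$, or a compression of $S$ to an invariant
subspace of $S^*$, then $\{T\}'$ is commutative (Brown and Halmos \cite{BH},
Sarason \cite{Sar}). The commutant lifting theorem extends these descriptions to
other contractions, including those with finite defect indices (Sz.-Nagy and
Foias \cite{SF}).

\item
For a large class of rank-one perturbations of diagonal operators, $\{T\}'$ is
commutative. This fails for some rank-one perturbations of normal operators of
multiplicity one (Foias, Jung, Ko, and Pearcy \cite{FJKP}).
\end{itemize}

Each of these results uses structure that a general operator with finite-rank
self-commutator lacks. Already the pure hyponormal operators with $p=1$ form a
very large class. By work of Pincus, their unitary equivalence classes
correspond to the nonzero compactly supported measurable functions from $\C$ to
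$[0,1]$, modulo null sets. Clancey \cite{Cla} found a kernel that models these
operators; see Martin and Putinar \cite{MP} for an account of this theory. To
our knowledge, it has remained open even for this class whether $\{T\}'$ must be
commutative.

We answer the question for every finite rank, with no assumption on the sign of
$D$ or on the spectrum of $T$.

\begin{statement}{Theorem 1}
Suppose $p$, $q$, and $m$ are finite. If $F$ is an identity for $M_{p+m}$ and
$G$ is an identity for $M_{q+m}$, then $GF$ is an identity for $\{T\}'$.
\end{statement}

If $T$ is pure and hyponormal, we can take $G=1$ and conclude that $\{T\}'$
satisfies every identity of $M_p$. In rank one we can say more.

\begin{statement}{Theorem 2}
If $T$ is pure and $D$ has rank one, then $\{T\}'$ is commutative and contains
no nonzero quasinilpotent operator and no nonzero compact operator.
\end{statement}

Thus in rank one the Gelfand transform identifies $\{T\}'$ with an algebra of
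functions, as it does for the shift. Before turning to the proofs, we record two
consequences of Theorem~1 and show that the theorem is sharp.

\begin{itemize}
\item
If $D$ has finite rank, then $\{T\}'$ satisfies a nonzero identity if and only
if $m$ is finite. (One direction is Theorem~1. If $m=\infty$, then multiplicity
theory shows that $\{T\}'$ contains a copy of $M_r$ for every~$r$, and no
nonzero polynomial is an identity for all these algebras.)

\item
If $T=N+K$, where $N$ is normal with finite multiplicity and $K$ has finite
rank, then $\{T\}'$ satisfies a nonzero identity. (Here $D$ has finite rank. A
subspace that reduces $T$ and contains $\ran K$ and $\ran K^*$ also reduces $N$.
Hence finitely many vectors generate $H$ as a reducing subspace of $T$, and
their projections generate $H_0^\perp$.)

\item
For pure operators with given $p$ and $q$, the sums of products $GF$ from
Theorem~1 are the only identities that always hold. To see this, take
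$T=(I_p\otimes S)\oplus(I_q\otimes S^*)$ and let $P_0=I-SS^*$. Because
$P_0S=S^*P_0=0$, the operators
\[
\begin{pmatrix} a\otimes I & 0\\ c\otimes P_0 & b\otimes I\end{pmatrix}
\]
commute with $T$ for all $a\in M_p$, $b\in M_q$, and $q\times p$ matrices $c$.
They form a copy of the algebra of block triangular matrices. When $p,q\ge1$,
the identities of that algebra are exactly the sums of products $GF$, where $G$
is an identity for $M_q$ and $F$ is an identity for $M_p$ (Giambruno and Zaicev
\cite[Section 1.9]{GZ}). When $p$ or $q$ is $0$, the same statement is
immediate.

\item
Finite rank cannot be replaced by trace class. The operator
$\bigoplus_{r\ge1}2^{-r}(I_r\otimes S)$ is pure, its self-commutator is in the
trace class, and its commutant contains a copy of every $M_r$.
\end{itemize}

Our proofs use a family of Hilbert space norms on $H$, on each of which
$\{T\}'$ acts with no increase in operator norm. On average over the family, $H$
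is almost of dimension $p+m$, and this forces the range of each value of $F$ to
be small. The same argument applies to $T^*$ and $G$, and the two kinds of small
vectors turn out to be orthogonal.

For $z\in\C$ and $t>0$, put $Z=T-z$ and
\begin{gather*}
Q=(ZZ^*+t)^{-1},\qquad Q_*=(Z^*Z+t)^{-1},\\
R=(ZZ^*+D_++t)^{-1}=(Z^*Z+D_-+t)^{-1}.
\end{gather*}
We display the variables $z,t$ only when necessary. Note that $R\le Q$ and
$R\le Q_*$, that $QZ=ZQ_*$, and that
\begin{equation}\label{decay}
\|Q\|,\ \|Q_*\|,\ \|R\|\le\frac{1}{(|z|-\|T\|)_+^2+t}.
\end{equation}
Our norms are defined by
\[
\|h\|_{z,t}^2=\langle Qh,h\rangle .
\]

If $V$ is a bounded operator from a Hilbert space onto $H$, then
$\langle(VV^*)^{-1}h,h\rangle$ is the minimum of $\|k\|^2$ over the solutions of
$Vk=h$. Therefore
\begin{align*}
\|h\|_{z,t}^2&=\min\{\|a\|^2+\|b\|^2: h=Za+\sqrt t\,b\},\\
\langle Rh,h\rangle
&=\min\{\|a\|^2+\|b\|^2+\|c\|^2: h=Za+\sqrt t\,b+D_+^{1/2}c\}\\
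&=\min\{\|a\|^2+\|b\|^2+\|c\|^2: h=Z^*a+\sqrt t\,b+D_-^{1/2}c\}.
\end{align*}
The first of these three formulas shows that
\begin{equation}\label{act}
\|Xh\|_{z,t}\le\|X\|\,\|h\|_{z,t}\qquad\text{for every }X\in\{T\}'.
\end{equation}

We write $dA$ for area measure in $z$, and $\partial,\dbar$ for the derivatives
with respect to $z,\bar z$. Part (a) of our first lemma is a regularized Cauchy
formula. The inequality behind part (b) says that $R(z,|w|^2)$ is a
superharmonic function of $(z,w)\in\C^2$ for $w\ne0$. A computation of this kind
is familiar from the ADHM construction of instantons (see Corrigan and Goddard
\cite{CG}), and the four-dimensional Laplacian of a regularized resolvent is
used to find invariant subspaces in the recent preprint \cite{Par}.

\begin{statement}{Lemma 1}
If $h,k\in H$ and $t>0$, then
\[
\text{\upshape(a)}\ \int_\C t\langle Qh,Q_*k\rangle\,dA=\pi\langle h,k\rangle,
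\qquad
\text{\upshape(b)}\ \int_\C t\|Rh\|^2\,dA\le\pi\|h\|^2.
\]
\end{statement}

\textsc{Proof:}
Both integrals converge absolutely by \eqref{decay}. Because $\dbar Q=QZQ$ and
$Z^*QZ=I-tQ_*$, we have
\begin{equation}\label{cauchy}
\dbar(Z^*Q)=-Q+Z^*QZQ=-tQ_*Q.
\end{equation}
For large $|z|$ we have $Z^*Q=Z^{-1}(I-tQ)=-z^{-1}I+O(|z|^{-2})$. Applying
Green's theorem on large disks gives $\int_\C tQ_*Q\,dA=\pi I$, which is (a).

For (b), use $\dbar R=RZR$ and $\partial R=RZ^*R$ to get
\[
\partial\dbar R=R\,(Z^*RZ+ZRZ^*-I)\,R.
\]
Now
\begin{align*}
Z^*RZ&\le Z^*QZ=I-tQ_*\le I-tR,\\
ZRZ^*&\le ZQ_*Z^*=I-tQ\le I-tR.
\end{align*}
Hence
\[
\partial\dbar R\le R^2-2tR^3=\frac{\partial}{\partial t}(tR^2).
\]
The left side has integral $0$ over $\C$, by Green's theorem and the estimate
$\dbar R=O(|z|^{-3})$. Thus the integral in (b) is a nondecreasing function
of~$t$; differentiation under the integral sign is justified by \eqref{decay}.
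The substitution $z=\sqrt t\,\zeta$ turns that integral into
\[
\int_\C\|tR(\sqrt t\,\zeta,t)h\|^2\,dA(\zeta).
\]
As $t\to\infty$, the integrand tends to $(1+|\zeta|^2)^{-2}\|h\|^2$. By
\eqref{decay} and dominated convergence, the integral tends to $\pi\|h\|^2$.
This proves (b).

\medskip

From now on, assume that $p$, $q$, and $m$ are finite. Let $\Omega$ be the disk
$\{|z|<\|T\|+1\}$ and let $|\Omega|$ be its area. Let $E$ be the span of
$\ran D_+$ and $m$ vectors that generate $H_0^\perp$ as a reducing subspace, so
that $\dim E\le p+m$. Let $d_{z,t}(h)$ be the distance from $h$ to $E$ in the
norm $\|\cdot\|_{z,t}$.

\begin{statement}{Lemma 2}
If $h\in H$ and $0<t<1$, then
\begin{equation}\label{log}
\int_\Omega d_{z,t}(h)^2\,dA\le\bigl(|\Omega|+\pi\log(1/t)\bigr)\|h\|^2.
\end{equation}
Moreover, for each fixed $h$ the left side is $o(\log(1/t))$ as $t\to0$.
\end{statement}

\textsc{Proof:}
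Because $D_+$ has finite rank, $\ran D_+^{1/2}=\ran D_+\subset E$. The first two
minimum formulas above therefore give
\begin{equation}\label{dR}
d_{z,t}(h)^2\le\langle Rh,h\rangle.
\end{equation}
Also,
\[
\langle R(z,t)h,h\rangle=\langle R(z,1)h,h\rangle+\int_t^1\|R(z,s)h\|^2\,ds.
\]
Integrating over $\Omega$ and using Lemma 1(b), we obtain \eqref{log}.

Let $\mathcal B$ be the linear space of vectors $b$ for which $d_{z,t}(b)$ is
bounded for $z\in\Omega$ and $t>0$. By \eqref{dR} and the two minimum formulas
for $R$, each of
\[
d_{z,t}(Zh),\qquad d_{z,t}(Z^*h),\qquad d_{z,t}(D_-^{1/2}h)
\]
is at most $\|h\|$. Thus $\mathcal B$ contains $\ran D_-$ as well as $E$.
Because $Tb=zb+Zb$ and $T^*b=\bar zb+Z^*b$, the space $\mathcal B$ is invariant
under $T$ and $T^*$. Its closure is a reducing subspace containing $\ran D$ and
the generators of $H_0^\perp$, so $\mathcal B$ is dense in $H$. For
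$b\in\mathcal B$, apply \eqref{log} to $h-b$ to get
\[
\limsup_{t\to0}\frac1{\log(1/t)}\int_\Omega d_{z,t}(h)^2\,dA\le2\pi\|h-b\|^2.
\]
The right side can be made arbitrarily small, which proves the lemma.

\medskip

Call a vector $h$ \emph{negligible for $T$} if
\[
\int_\Omega\|h\|_{z,t}^2\,dA=o(\log(1/t))\qquad\text{as }t\to0.
\]
Replacing $T$ by $T^*$ and $z$ by $\bar z$ interchanges $Q$ and $Q_*$. Thus $k$
is negligible for $T^*$ exactly when
$\int_\Omega\langle Q_*k,k\rangle\,dA=o(\log(1/t))$.

\begin{statement}{Lemma 3}
If $h$ is negligible for $T$ and $k$ is negligible for $T^*$, then
$\langle h,k\rangle=0$.
\end{statement}

\textsc{Proof:}
For $0<t<1$, Lemma 1(a) gives
\[
\pi\langle h,k\rangle\log(1/t)
=\int_\C\int_t^1\langle Q(z,s)h,Q_*(z,s)k\rangle\,ds\,dA.
\]
By \eqref{decay}, the contribution of $\C\setminus\Omega$ remains bounded as
$t\to0$. We have $\int_t^1\|Q(z,s)h\|^2\,ds\le\langle Q(z,t)h,h\rangle$, and
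likewise for $Q_*$. By the Cauchy--Schwarz inequality, the contribution of
$\Omega$ has modulus at most
\[
\Bigl(\int_\Omega\langle Q(z,t)h,h\rangle\,dA\Bigr)^{1/2}
\Bigl(\int_\Omega\langle Q_*(z,t)k,k\rangle\,dA\Bigr)^{1/2},
\]
which is $o(\log(1/t))$. Hence $\langle h,k\rangle=0$.

\medskip

Our last lemma says that an identity for $M_r$ almost annihilates any vector
whose orbit lies close to a subspace of dimension $r$. The point is that the
constant does not depend on the Hilbert space or on the size of the vector. We
write $|w|$ for the length of a word $w$ in $x_1,\dots,x_n$. Sums over $w$
include the empty word.

\begin{statement}{Lemma 4}
Let $F(x_1,\dots,x_n)$ be an identity for $M_r$ and let $\lambda=1/(2n)$. There
is a constant $C$, depending only on $F$ and $n$, with the following property.
If $X=(X_1,\dots,X_n)$ is a tuple of contractions on a Hilbert space
$\mathcal K$, if $\mathcal E\subset\mathcal K$ is a subspace of dimension at
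most $r$, and if $h\in\mathcal K$, then
\[
\|F(X)h\|^2\le C\sum_w\lambda^{2|w|}\dist(w(X)h,\mathcal E)^2.
\]
\end{statement}

\textsc{Proof:}
Denote the sum on the right by $\eta^2$. Let $\mathcal F$ be a Hilbert space
with an orthonormal basis $\{\xi_w\}$ indexed by the words. Define
$W\colon\mathcal F\to\mathcal K$ and $L_i\colon\mathcal F\to\mathcal F$ by
\[
W\xi_w=\lambda^{|w|}w(X)h,\qquad L_i\xi_w=\lambda^{-1}\xi_{x_iw}.
\]
The operator $W$ is Hilbert--Schmidt because $n\lambda^2<1$. Also,
$\|L_i\|=\lambda^{-1}$ and $X_iW=WL_i$.

Let $P$ be the orthogonal projection of $\mathcal K$ onto $\mathcal E$. Then
$\eta$ is the Hilbert--Schmidt norm of $(I-P)W$. Let $\Pi$ be the orthogonal
projection of $\mathcal F$ onto $\mathcal F_0=(\ker PW)^\perp$. Then
$\dim\mathcal F_0\le r$ and $PW(I-\Pi)=0$, so
\[
\|W(I-\Pi)\|=\|(I-P)W(I-\Pi)\|\le\eta.
\]
Let $J$ and $Y_i$ be the restrictions of $W$ and $\Pi L_i$ to $\mathcal F_0$. We
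regard $Y_i$ as an operator on $\mathcal F_0$, of norm at most $\lambda^{-1}$.
On $\mathcal F_0$ we have $X_iJ-JY_i=W(I-\Pi)L_i$, which has norm at most
$\lambda^{-1}\eta$. The equation
\[
X_iw(X)J-JY_iw(Y)=X_i\bigl(w(X)J-Jw(Y)\bigr)+(X_iJ-JY_i)w(Y)
\]
and induction on $|w|$ now give
\[
\|w(X)J-Jw(Y)\|\le|w|\lambda^{-|w|}\eta.
\]
An identity for $M_r$ is also an identity for smaller matrices, so $F(Y)=0$.
Thus $\|F(X)J\|\le C_1\eta$, where $C_1$ depends only on $F$ and $n$. Finally,
\[
h=W\xi_\emptyset=J\Pi\xi_\emptyset+W(I-\Pi)\xi_\emptyset.
\]
Hence $\|F(X)h\|\le(C_1+C_2)\eta$, where $C_2$ is the sum of the absolute values
of the coefficients of $F$. This proves the lemma.

\bigskip

\textsc{Proof of Theorem 1:}
Let $x_1,\dots,x_n$ include all the variables in $F$ and $G$, and let
$X=(X_1,\dots,X_n)$ be a tuple in $\{T\}'$. Rescaling the variables carries
identities to identities, so we may assume that $\|X_i\|\le1$ for each $i$. Fix
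$h,k\in H$.

By \eqref{act}, each $X_i$ is a contraction for each of the Hilbert space norms
$\|\cdot\|_{z,t}$. Apply Lemma~4 in each of these norms, with $\mathcal E=E$ and
$r=p+m$, and then integrate. For $0<t<1/3$ we get
\[
\frac1{\log(1/t)}\int_\Omega\|F(X)h\|_{z,t}^2\,dA
\le C\sum_w\frac{\lambda^{2|w|}}{\log(1/t)}\int_\Omega d_{z,t}(w(X)h)^2\,dA.
\]
By Lemma~2, the term indexed by $w$ tends to $0$ as $t\to0$ and is at most
$\lambda^{2|w|}(|\Omega|+\pi)\|h\|^2$. These bounds are summable, so the whole
sum tends to $0$. Thus $F(X)h$ is negligible for $T$.

Let $\tilde G$ be obtained from $G$ by reversing each word and conjugating each
coefficient. Then $\tilde G$ is an identity for $M_{q+m}$, and
$G(X)^*=\tilde G(X_1^*,\dots,X_n^*)$. Each $X_i^*$ commutes with $T^*$. Passing
from $T$ to $T^*$ interchanges $p$ and $q$ and does not change $m$. The previous
paragraph, applied to $T^*$, shows that $G(X)^*k$ is negligible for $T^*$. By
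Lemma~3,
\[
\langle G(X)F(X)h,k\rangle=\langle F(X)h,G(X)^*k\rangle=0.
\]
Because $h$ and $k$ were arbitrary, $G(X)F(X)=0$, as desired.

\bigskip

The proof of Theorem~2 also uses the bounded local resolvent of Putnam and
Radjabalipour. The fact that its values span $H$ is known from Clancey's work
(see \cite{Cla} and \cite{MP}). We include a short proof of the form that we
need.

\medskip

\textsc{Proof of Theorem 2:}
Replacing $T$ by $T^*$ if necessary, we may assume that
$Dh=\langle h,e\rangle e$ for a nonzero vector $e$. Thus $p=1$, $q=m=0$,
$E=\C e$, and $R=Q_*$. Theorem~1, with $F=s_2$ and $G=1$, shows that $\{T\}'$ is
commutative.

The equation $Q-R=RDQ$ says that
\begin{equation}\label{rankone}
Qh=Rh+\langle Qh,e\rangle Re\qquad\text{for every }h\in H.
\end{equation}
In particular, $Qe=(1+\|e\|_{z,t}^2)Re$. Because $tQ^2\le Q$, we have
$\sqrt t\,\|Qh\|\le\|h\|_{z,t}$ for every $h$, and therefore
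\begin{equation}\label{product}
\sqrt t\,\|Re\|\,\|e\|_{z,t}\le1.
\end{equation}

Put $v_t(z)=ZRe$. Fix $z$ for the moment, and let $\nu$ be the scalar spectral
measure of $Z^*Z$ at $e$. The minimum formula for $R$ gives
$\langle Re,e\rangle\le1$ for every $t$, so $\int s^{-1}\,d\nu(s)\le1$. By the
spectral theorem and dominated convergence, $v_t(z)$ converges in norm to a
vector $v(z)$ as $t\to0$, while $tZR^2e$ converges to $0$. Both $v_t(z)$ and
$tZR^2e$ have norm at most $1$. Because $Z^*v_t(z)=e-tRe$ and $\|tRe\|^2\le t$,
we have $Z^*v(z)=e$. In particular,
\begin{equation}\label{infinity}
\langle h,v(z)\rangle=\langle(T-z)^{-1}h,e\rangle\qquad\text{for }|z|>\|T\|.
\end{equation}
Taking adjoints in \eqref{cauchy} gives
\begin{equation}\label{dv}
\partial v_t=-tQRe.
\end{equation}

Let $\mathcal N$ be the closed subspace of vectors $h$ such that
$\langle h,v(z)\rangle=0$ for almost every $z\in\C$. For every $h$, the function
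$\langle h,v\rangle$ is bounded, and by \eqref{infinity} it is analytic for
$|z|>\|T\|$ and vanishes at infinity. Weyl's lemma and Liouville's theorem thus
show that
\begin{equation}\label{test}
h\in\mathcal N\quad\text{whenever}\quad
\dbar\langle h,v\rangle=0\text{ as a distribution on }\Omega.
\end{equation}

We claim that $\mathcal N=\{0\}$. Let $h\in\mathcal N$. Then
$\langle h,e\rangle=0$ by \eqref{infinity}. Because $T^*v=e+\bar zv$, it follows
that $Th\in\mathcal N$. Next, \eqref{dv} and \eqref{rankone} give
\[
\partial(Zv_t)=-v_t-tZQRe=-\bigl(1+t\langle Re,Qe\rangle\bigr)v_t-tZR^2e,
\]
and $|t\langle Re,Qe\rangle|\le1$ by \eqref{product}. Hence
$\dbar\langle h,Zv_t\rangle$ tends to $0$ boundedly almost everywhere as
$t\to0$. Meanwhile $\langle h,Zv_t\rangle$ tends boundedly on $\Omega$ to
$\langle h,Zv\rangle$, which equals $\langle T^*h,v\rangle$ almost everywhere.
By \eqref{test}, $T^*h\in\mathcal N$. So $\mathcal N$ reduces $T$ and is
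orthogonal to $e$. Because $T$ is pure, the claim follows.

Now suppose that $X\in\{T\}'$ is quasinilpotent, with $\|X\|\le1$. Let
$0<\varepsilon<1$, and choose $n$ such that $\|X^n\|\le\varepsilon^n/2$. For
fixed $z$ and $t$, let $\alpha e$ be the orthogonal projection of $Xe$ onto $E$
in the norm $\|\cdot\|_{z,t}$. By \eqref{act}, we have $|\alpha|\le1$ and
\[
\|X^ne-\alpha^ne\|_{z,t}\le n\|Xe-\alpha e\|_{z,t}=n\,d_{z,t}(Xe).
\]
If $|\alpha|>\varepsilon$, this inequality and \eqref{act} imply that
$\|Xe\|_{z,t}\le\|e\|_{z,t}\le2n\varepsilon^{-n}d_{z,t}(Xe)$. If
$|\alpha|\le\varepsilon$, then
$\|Xe\|_{z,t}\le\varepsilon\|e\|_{z,t}+d_{z,t}(Xe)$. In both cases
\[
\|Xe\|_{z,t}\le\varepsilon\|e\|_{z,t}+C_\varepsilon\,d_{z,t}(Xe),
\]
where $C_\varepsilon=2n\varepsilon^{-n}$ is independent of $z$ and $t$. From
\eqref{dv} and \eqref{product} we now get
\begin{equation}\label{small}
\begin{split}
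|\dbar\langle Xe,v_t\rangle|=t\,|\langle QXe,Re\rangle|
&\le\|Xe\|_{z,t}\sqrt t\,\|Re\|\\
&\le\varepsilon+C_\varepsilon\,d_{z,t}(Xe)\sqrt t\,\|Re\|.
\end{split}
\end{equation}

Because $\langle Re,e\rangle\le1$ and $\partial R/\partial t=-R^2$, we have
\[
\int_0^1\int_\Omega\|Re\|^2\,dA\,dt\le|\Omega|.
\]
The function $1/(t\log(1/t))$ is not integrable near $0$, so there is a sequence
$t_j\to0$ along which $t\log(1/t)\int_\Omega\|Re\|^2\,dA\to0$. By \eqref{log}
and the Cauchy--Schwarz inequality, the last term of \eqref{small} tends to $0$
in $L^1(\Omega)$ along this sequence. Because $\varepsilon$ was arbitrary,
$\dbar\langle Xe,v_{t_j}\rangle\to0$ in $L^1(\Omega)$. Thus $Xe\in\mathcal N$ by
\eqref{test}, and so $Xe=0$.

It now follows from \eqref{act} that $\|Xh\|_{z,t}\le d_{z,t}(h)$ for every
$h\in H$. By Lemma~2, $Xh$ is negligible for $T$. The subspace $E$ associated
with $T^*$ is $\{0\}$, so Lemma~2 also shows that every vector is negligible for
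$T^*$. Lemma~3 gives $Xh=0$. Hence $X=0$.

Finally, suppose that $\{T\}'$ contains a nonzero compact operator. We have just
seen that this operator is not quasinilpotent, so it has a nonzero
finite-dimensional eigenspace, which is invariant under $T$. Thus $Zh=0$ for
some $z$ and some $h\ne0$. But
$\|Zh\|^2=\|Z^*h\|^2+|\langle h,e\rangle|^2$, so $\C h$ reduces $T$ and is
orthogonal to $e$. This contradicts the purity of $T$ and finishes the proof.

\section*{Open Problems}

\begin{itemize}
\item
Suppose $T$ is pure and $D$ has finite rank. Is $\{T\}'$ isomorphic to an
algebra of matrices over a commutative algebra?

\item
Suppose $T$ is pure and $D$ is in the trace class. If $X,Y\in\{T\}'$ and $XY=I$,
must $YX=I$? Theorem~1 gives an affirmative answer when $D$ has finite rank,
because otherwise the operators $Y^i(I-YX)X^j$ would form an infinite system of
matrix units in $\{T\}'$ (Jacobson \cite{Jac}).

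\item
Is there a version of Theorem~1 for unbounded operators?
\end{itemize}

\begin{thebibliography}{99}
\raggedright

\bibitem{AL}
S. A. Amitsur and J. Levitzki,
Minimal identities for algebras,
\textsl{Proc. Amer. Math. Soc.} 1 (1950), 449--463.

\bibitem{BH}
Arlen Brown and P. R. Halmos,
Algebraic properties of Toeplitz operators,
\textsl{J. Reine Angew. Math.} 213 (1964), 89--102.

\bibitem{Cla}
Kevin F. Clancey,
A kernel for operators with one-dimensional self-commutator,
\textsl{Integral Equations Operator Theory} 7 (1984), 441--458.

\bibitem{CG}
E. Corrigan and P. Goddard,
Construction of instanton and monopole solutions and reciprocity,
\textsl{Ann. Physics} 154 (1984), 253--279.

\bibitem{FJKP}
C. Foias, I. B. Jung, E. Ko, and C. Pearcy,
On rank-one perturbations of normal operators, II,
\textsl{Indiana Univ. Math. J.} 57 (2008), 2745--2760.

\bibitem{GZ}
Antonio Giambruno and Mikhail Zaicev,
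\textsl{Polynomial Identities and Asymptotic Methods},
Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

\bibitem{Jac}
N. Jacobson,
Some remarks on one-sided inverses,
\textsl{Proc. Amer. Math. Soc.} 1 (1950), 352--355.

\bibitem{MP}
Mircea Martin and Mihai Putinar,
\textsl{Lectures on Hyponormal Operators},
Birkh\"auser, 1989.

\bibitem{Sar}
Donald Sarason,
Generalized interpolation in $H^\infty$,
\textsl{Trans. Amer. Math. Soc.} 127 (1967), 179--203.

\bibitem{SW}
Jen\H{o} Szigeti and Leon van Wyk,
The centralizer of an element in an endomorphism ring,
arXiv:0804.0429 (2008).

\bibitem{SF}
B\'ela Sz.-Nagy and Ciprian Foias,
\textsl{Harmonic Analysis of Operators on Hilbert Space},
North-Holland, 1970.

\bibitem{Par}
Invariant subspaces of paranormal operators,
preprint, arXiv:2612.33928 (2026).

\end{thebibliography}

\end{document}
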